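\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The periodic Ostrovsky--Vakhnenko hierarchy]{Explicit integration and the Painlev\'e property of the periodic Ostrovsky--Vakhnenko hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The periodic Cauchy problem for the Ostrovsky--Vakhnenko equation and its hierarchy of polynomial Hamiltonian flows is solved by a single Fredholm determinant. No smallness, sign or spectral condition is imposed on the datum. All characteristics are shown to be meromorphic in complex time, and their poles are classified. At large amplitude the characteristics tend to an explicit elliptic expression, and the overturned wave reaches infinity at a time given asymptotically by an elliptic integral.
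\end{abstract}

\maketitle

\section{Introduction}

Long waves in a rotating ocean \cite{Os} and short waves in a relaxing medium \cite{Va} are both modelled by the Ostrovsky--Vakhnenko equation
\begin{equation}\label{OV}
u_t=-uu_x-D_x^{-1}u .
\end{equation}
We consider it on the space $M$ of smooth real $2\pi$-periodic functions of zero mean, where $D_x^{-1}$ is the primitive of zero mean.

Vakhnenko and Parkes \cite{VP1,VP2} passed to Lagrangian variables and found loop solitons and a third-order spectral problem in $t$. Hone and Wang \cite{HW} gave a Lax pair in the original variables, and Brunelli and Sakovich \cite{BS} a bi-Hamiltonian formulation. Prykarpatskyy \cite{Pr} studied complete integrability on $M$. He derived a Lax representation, a pair of polynomial Poisson structures and a hierarchy of nonlocal conservation laws. These algebraic results do not solve the Cauchy problem.

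The analytic results depend on the sign of $u_{xx}+1/3$, whose role was pointed out in \cite{GHJ}. When it is positive and the datum decays on the line, global existence was proved in \cite{GP}, and Boutet de Monvel and Shepelsky \cite{BMS} represented the solution through a Riemann--Hilbert problem. Sufficient conditions for wave breaking are given in \cite{LPS}, and finite-gap solutions in \cite{ZGH}. For the related periodic short pulse equation, a local Riemann--Hilbert representation was recently obtained under nondegeneracy assumptions \cite{KST}.

Here we integrate \eqref{OV} and its hierarchy on the whole of $M$, and also for Lipschitz data. The particle starting from $\xi$ is found at
\[
X(\xi,t)=\xi+3\,\partial_t\log\tau(\xi,t),\qquad u(X,t)=X_t .
\]
The function $\tau$ is an explicit determinant built from the initial datum, and it is entire in all the times of the hierarchy (Theorem \ref{main}). So every characteristic is meromorphic in the complex $t$-plane, and wave breaking is not a singularity in these variables (Propositions \ref{poles} and \ref{real}). We then compute the large-amplitude limit of $\tau$ for an arbitrary profile and show that real poles do occur (Theorem \ref{large}).

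The closest precedent known to us is McKean's integration of the Camassa--Holm hierarchy on the line by Fredholm determinants in Lagrangian coordinates \cite{Mc}. Our determinant is a tau function in the sense of Segal and Wilson \cite{SW}, written with a Cauchy--Baker--Akhiezer kernel as in \cite{GO}. The new observation is that every periodic datum gives a point of the Segal--Wilson Grassmannian at each particle. The reason is that the time part of the Lax pair is singular only at $\lambda=\infty$, where the monodromy matrix is holomorphic and regular unipotent for every datum. The asymptotics at $\lambda=0$, which involve $(u_{xx}+1/3)^{1/3}$, are never needed.

\section{Floquet solutions and the polynomial hierarchy}

Let $\mathcal A$ be the Banach algebra of complex $2\pi$-periodic functions that are Lipschitz, or else of class $C^r$ for a fixed $r\ge1$. Fix $\ell>0$. A \emph{curve} is a pair $(X,U)$ with $X-\ell\xi/2\pi\in\mathcal A$ and $U\in\mathcal A$. Curves form an affine Banach space $\mathcal C$. Let $\mathcal C_0$ be the subset where $\int U\,dX=0$, the integral being taken over a period. We identify $u\in M$ with its graph $(\xi,u(\xi))$, so that $\ell=2\pi$. Other values of $\ell$ occur only in Section 5.

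Put $J=X_\xi$ and $Y=U_\xi$. The Lagrangian form of \eqref{OV} is the flow on $\mathcal C_0$ given by
\begin{equation}\label{Lag}
X_t=U,\qquad U_t=-V,\qquad\text{where } V_\xi=UJ,\quad \int V\,dX=0 .
\end{equation}
The characteristics of a classical solution satisfy \eqref{Lag}. Conversely, $u=U\circ X^{-1}$ solves \eqref{OV} as long as $J>0$. Note that
\begin{equation}\label{Hill}
J_{tt}=-UJ .
\end{equation}

In terms of the matrix units $E_{ab}$, the spatial Lax equation of \cite{HW,Pr} reads
\begin{gather*}
y_\xi=Ly,\qquad L=-\tfrac13(JA+YB),\\
A=E_{21}+E_{32}+\lambda^{-1}E_{13},\qquad B=E_{31}-\lambda^{-1}E_{12}.
\end{gather*}
Let $T(\xi,\lambda)$ be its transfer matrix from $\xi$ to $\xi+2\pi$. It is periodic in $\xi$, and $T_\xi=[L,T]$.

Put $\lambda=k^3$, $\omega=e^{2\pi i/3}$ and $\Delta=\diag(1,k,k^2)$. Then $\Delta^{-1}A\Delta=k^{-1}A_0$ and $\Delta^{-1}B\Delta=k^{-2}B_0$, where $A_0,B_0$ are the values of $A,B$ at $\lambda=1$. Call a matrix function $\mathcal M(\lambda)$ \emph{admissible} if $k\Delta^{-1}\mathcal M(k^3)\Delta$ is holomorphic at $k=\infty$ and equals $A_0$ there.

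The cyclic matrix $A_0$ has simple eigenvalues $1,\omega,\omega^2$, and $(1,1,1)^\top$ belongs to the first. Hence for $|k|$ larger than some $R_0$, an admissible matrix has a simple eigenvalue $k^{-1}+O(k^{-2})$. Its spectral projector $\Pi(k)$ and its eigenvector $g(k)=(1,g_2,g_3)^\top$ are holomorphic there and satisfy
\begin{equation}\label{asym}
\Pi_{ab}=k^{a-b}\bigl(\tfrac13+O(k^{-1})\bigr),\qquad g_a=k^{a-1}\bigl(1+O(k^{-1})\bigr).
\end{equation}
The other two eigenvalues are obtained by replacing $k$ with $\omega k$ and $\omega^2k$. Therefore
\begin{equation}\label{compl}
\sum_{j=0}^2\Pi(\omega^jk)=I,\qquad \Pi(\omega^jk)\,g(k)=0\quad(j=1,2).
\end{equation}

The iterated integral series for $T$ shows that
\begin{equation}\label{adm}
\mathcal M=\tfrac3\ell\,(I-T)
\end{equation}
is admissible for \emph{every} curve, with $R_0$ uniform in $\xi$ and on bounded subsets of $\mathcal C$. Let $\rho(k)$ be the corresponding eigenvalue of $T$, and put $p=\log\rho$. Then $p$ does not depend on $\xi$, and $\Pi_\xi=[L,\Pi]$. By the Neumann series for the Riesz projector, each Laurent coefficient of $\Pi$ and $p$ is a polynomial in iterated integrals of $J$ and $Y$. It is thus a continuous polynomial map from $\mathcal C$ to $\mathcal A$.

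Let $S(\lambda)=\lambda E_{11}+E_{32}-E_{23}$. The matrices $SA$ and $SB$ are symmetric and independent of $\lambda$, and $S(\lambda)^\top=-S(-\lambda)$. This gives $L(-\lambda)^\top S+SL(\lambda)=0$, and so $T(-\lambda)^\top S\,T(\lambda)=S$. Hence
\[
g(-k)^\top S(k^3)=\bigl(k^3,\ g_3(-k),\ -g_2(-k)\bigr)
\]
is a left eigenvector of $T(k^3)$. Its product with $g(k)$ is an odd function $\nu(k)=3k^3+O(k^2)$. Since $\nu\neq0$ for large $k$, we get $\Pi=g(k)g(-k)^\top S/\nu$, and therefore
\begin{equation}\label{sym}
\Pi_{11}(-k)=\Pi_{11}(k),\quad k^3\Pi_{12}(k)=\Pi_{31}(-k),\quad k^3\Pi_{13}(k)=-\Pi_{21}(-k).
\end{equation}

We now construct the flows by the usual projector method \cite{FT}. Write $[k^j]$ for the coefficient of $k^j$. For $n\in\mathcal N=\{1,5,7,11,\dots\}$, the positive integers prime to $6$, put
\[
\Theta=\sum_{j=0}^2(\omega^jk)^n\Pi(\omega^jk)=\sum_r\Theta^{(r)}\lambda^{-r},\qquad \Theta^{(r)}=3[k^{-n-3r}]\Pi .
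\]
Write $Z=\Theta^{(0)}$ and $\tilde Z=\Theta^{(1)}$. From $\tr\Pi=1$ and \eqref{sym} we obtain
\begin{equation}\label{Z}
Z_{11}=0,\qquad Z_{33}=-Z_{22},\qquad \tilde Z_{12}=-Z_{31},\qquad \tilde Z_{13}=Z_{21}.
\end{equation}
The $n$-th flow, with time $s=t_n$, is the polynomial differential equation on $\mathcal C$
\begin{equation}\label{flow}
X_s=3Z_{21},\qquad U_s=3Z_{31}.
\end{equation}

To find its Lax matrix, write $L=L_0+\lambda^{-1}L_1$. The equation $\Theta_\xi=[L,\Theta]$ becomes
\begin{equation}\label{rec}
\Theta^{(r)}_\xi=[L_0,\Theta^{(r)}]+[L_1,\Theta^{(r-1)}].
\end{equation}
Its $(2,1)$ and $(3,1)$ entries for $r=0$ give
\begin{equation}\label{JY}
J_s=JZ_{22}+YZ_{23},\qquad Y_s=J(Z_{32}-Z_{21})+YZ_{33}.
\end{equation}
Define a polynomial in $\lambda$ by
\[
Q=\sum_{r\le0}\Theta^{(r)}\lambda^{-r}+C,\qquad C=-Z_{21}(E_{21}+E_{32})-Z_{31}E_{31}.
\]
By \eqref{rec},
\[
Q_\xi+[Q,L]=C_\xi+[C,L_0]+\lambda^{-1}[Z+C,L_1].
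\]
Here $[C,L_0]=0$ and $C_\xi=\partial_sL_0$. The first column of $Z+C$ vanishes, so $[Z+C,L_1]=-L_1(Z+C)$. This equals $\partial_sL_1$ by \eqref{Z} and \eqref{JY}. Thus
\begin{equation}\label{zc}
L_s=Q_\xi+[Q,L],\qquad T_s=[Q,T],
\end{equation}
and $p(k)$ is conserved.

The $(1,1)$ entry of \eqref{rec} for $r=1$, together with \eqref{Z}, gives
\begin{equation}\label{normal}
JU_s-YX_s=-\tfrac92\,\partial_\xi\tilde Z_{11}.
\end{equation}
Integrating over a period, we see that $\int U\,dX$ is conserved. Where $J>0$, \eqref{normal} says that $u_s=-\frac92D_x\tilde Z_{11}$. On the other hand, $[B,A]=\lambda^{-1}(I-3E_{11})$, so that on graphs
\[
\delta p=\int\tr(\Pi\,\delta L)\,dx=\frac13\int\tr\bigl([L,\Pi]B\bigr)\,\delta u\,dx
=\frac1{3k^3}\int\Bigl(\Pi_{11}-\frac13\Bigr)\delta u\,dx .
\]
Consequently
\begin{equation}\label{Ham}
u_{t_n}=-D_x\grad H_n,\qquad H_n=\tfrac{81}2\,[k^{-n-6}]\,p .
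\end{equation}
Each $H_n$ is conserved by all the flows, so the $H_n$ are in involution.

Next we identify the first flow on $\mathcal C_0$. For $n=1$, \eqref{asym} gives $\Theta=\lambda E_{31}+Z+O(\lambda^{-1})$ with $Z_{12}=Z_{23}=1$ and $Z_{13}=0$. The $(2,2)$ entry of \eqref{rec} for $r=0$ shows that $Z_{22}$ is independent of $\xi$. Integrating the first equation in \eqref{JY} over a period gives $Z_{22}=0$. Hence $X_s=U+c$ with $c$ independent of $\xi$. The constant term of the identity $\tr\Theta^2=0$ is $Z_{21}+Z_{32}+\tilde Z_{13}=0$. So $Z_{32}=-2Z_{21}$ and $Y_s=-X_sJ$. Integrating the last relation gives $c=0$. Finally, $\int U_s\,dX=\int U\,dU=0$ by \eqref{normal}. The first flow is therefore \eqref{Lag}, and its Lax matrix is
\begin{equation}\label{q}
Q=q[U]=\begin{pmatrix}0&1&0\\0&0&1\\ \lambda&-U&0\end{pmatrix}.
\end{equation}

It remains to check that the $H_n$ are independent. Let $\mathsf P_j$ be the projector of $A_0$ for the eigenvalue $\omega^j$. The matrix $\hat\Pi=\Delta^{-1}\Pi\Delta$ satisfies $\hat\Pi_x=-\frac13[k^{-1}A_0+k^{-2}u_xB_0,\hat\Pi]$, and it equals $\mathsf P_0$ at $u=0$. Its variation there along $\delta u=e^{imx}$ is
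\[
\delta\hat\Pi=\frac{\delta u}{3k^2}\sum_{j=1}^2\Bigl(\frac{\mathsf P_0B_0\mathsf P_j}{1-z_j}-\frac{\mathsf P_jB_0\mathsf P_0}{1+z_j}\Bigr),\qquad z_j=\frac{\omega^j-1}{3imk}.
\]
We have $(\mathsf P_0B_0\mathsf P_j)_{11}=-(\mathsf P_jB_0\mathsf P_0)_{11}=(1-\omega^{2j})/9$, and $z_j^2=\omega^jz$ with $z=(3m^2k^2)^{-1}$. Thus
\[
\delta\Pi_{11}=\frac2{9k^2}\,\frac{1-z}{1-z^3}\,\delta u .
\]
So the linear part of $\grad H_n$ is the Fourier multiplier $\pm3(3m^2)^{-(n+1)/2}$. By the Vandermonde determinant, any $N$ of the gradients are independent at a small multiple of $\sum_{m=1}^N\cos mx$. As they are polynomial, they are independent on an open dense set. We have proved the following.

\begin{proposition}\label{hier}
The functionals $H_n$, $n\in\mathcal N$, are polynomials on $M$, in involution for the Poisson structure $D_x$. Any finite number of them are independent on an open dense subset of $M$. Their Hamiltonian flows lift to the polynomial flows \eqref{flow} on $\mathcal C_0$, and the first of these is \eqref{Lag}.
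\end{proposition}

\begin{remark}
Two differentiations of $\Pi_{23}$ by means of $\Pi_x=[L,\Pi]$ give $\grad p=-D_x^2\Pi_{23}$. This is the generating gradient $D_x^2(\bar ff)$ of \cite{Pr}, with $f$ and $\bar f$ taken to be Floquet solutions. That choice fixes the integration constants which the recursion operator leaves undetermined on the circle.
\end{remark}

\section{The tau function and integration of the hierarchy}

Let $\mathcal M$ be any admissible matrix, with projector $\Pi$ and eigenvector $g$. Define
\begin{equation}\label{Om}
\Omega(k,\kappa)=\frac{3\kappa^2\,\bigl(\Pi(\kappa)g(k)\bigr)_1}{\kappa^3-k^3}-\frac1{\kappa-k},\qquad |k|,|\kappa|>R_0 .
\end{equation}
The singularity at $\kappa=k$ is removable because $\Pi(k)g(k)=g(k)$. Those at $\kappa=\omega k$ and $\kappa=\omega^2k$ are removable by \eqref{compl}. By \eqref{asym}, $\Omega$ tends to zero when either variable tends to infinity. Hence
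\[
\Omega(k,\kappa)=\sum_{i,j\ge1}\Omega_{ij}k^{-i}\kappa^{-j},\qquad |\Omega_{ij}|\le C R_1^{i+j}\quad\text{for any }R_1>R_0,
\]
with $C$ depending on $R_1$.

Fix $R>R_1$. Split $L^2(\{|k|=R\})=\mathcal H_+\oplus\mathcal H_-$ into nonnegative and negative powers of $k$, with projectors $P_\pm$, and write $\res=[k^{-1}]$. The operator
\[
(\Omega h)(k)=\frac1{2\pi i}\oint\Omega(k,\kappa)h(\kappa)\,d\kappa
\]
annihilates $\mathcal H_-$ and maps $\mathcal H_+$ into $\mathcal H_-$. Its $j$-th singular value is $O((R_1/R)^j)$. For a finite set of times $\mathbf t=(t_1,t_5,\dots)$ put $\theta=\sum t_nk^n$ and
\begin{equation}\label{tau}
\tau(\mathbf t)=\det\nolimits_{\mathcal H_+}(I+K),\qquad K=e^{\theta}P_+e^{-\theta}\Omega .
\end{equation}
This function is entire and $\tau(0)=1$. It does not depend on $R$, since the matrix of $K$ in the basis $\{k^j\}$ does not.

Let $\|\theta\|=\max_{|k|=R}|\theta|$. The singular values of $K$ satisfy $s_j\le Ce^{2\|\theta\|}(R_1/R)^j$, and $|\tau|\le\prod(1+s_j)$ \cite{Si}. Only $O(1+\|\theta\|)$ of these upper bounds exceed $1$. Therefore
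\begin{equation}\label{growth}
|\tau(\mathbf t)|\le\exp\bigl(C(1+\|\theta\|)^2\bigr).
\end{equation}
Since $(kP_+-P_+k)f=-\res f$, the derivative of $K$ in $t_1$ has rank one:
\begin{equation}\label{dK}
(\partial_{t_1}K)f=-e^\theta\res(e^{-\theta}\Omega f).
\end{equation}

The next lemma is the Segal--Wilson relation between the Baker function and the tau function \cite{SW}, adapted to the kernel \eqref{Om}.

\begin{lemma}\label{key}
Let $\psi(k)=c(k^3)g(k)$, where $c$ is an entire row vector. Suppose that $e^{-\theta}\psi=1+wk^{-1}+O(k^{-2})$ as $k\to\infty$, and that $\tau(\mathbf t)\ne0$. Then
\[
\psi=(I+\Omega)(I+K)^{-1}e^\theta,\qquad w=-\partial_{t_1}\log\tau .
\]
\end{lemma}

\begin{proof}
Let $|k|>R$. The first row $g^*$ of $\Pi$ satisfies $\Pi=gg^*$. So the first term of \eqref{Om} contributes to $(\Omega\psi)(k)$ the integral
\[
\frac1{2\pi i}\oint_{|\kappa|=R}\frac{3\kappa^2\,c(\kappa^3)\Pi(\kappa)g(k)}{\kappa^3-k^3}\,d\kappa .
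\]
Averaging over $\kappa\mapsto\omega^j\kappa$ replaces $\Pi(\kappa)$ by $I/3$. The integrand is then holomorphic inside the circle, and the integral vanishes. The second term of \eqref{Om} contributes $P_-\psi$. Thus $\psi=h+\Omega h$ with $h=P_+\psi$.

The condition $P_+e^{-\theta}\psi=1$ now reads $(I+K)h=e^\theta$, which is the first claim. By \eqref{dK},
\[
\partial_{t_1}\log\tau=\tr\bigl((I+K)^{-1}\partial_{t_1}K\bigr)=-\res(e^{-\theta}\Omega h)=-\res(e^{-\theta}\psi)=-w.\qedhere
\]
\end{proof}

Now take an initial curve $(X_0,U_0)\in\mathcal C_0$. Let $g$ and $\tau(\xi,\mathbf t)$ be the eigenvector and the determinant of its matrix \eqref{adm} at the point $\xi$.

By Picard's theorem each flow \eqref{flow} exists for small complex times. Run finitely many of them in succession, in any order, and let $t_n$ be the total time given to the $n$-th flow. For fixed $\xi$, solve $G_s=QG$ along this sequence of flows, starting from $G=I$. The matrix $G$ is entire in $\lambda$, because $Q$ is a polynomial. By \eqref{zc} the current monodromy matrix is $GTG^{-1}$. Hence for large $k$
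\[
Gg=\psi\,\tilde g,\qquad \psi=(G(k^3)g(k))_1,
\]
where $\tilde g$ is the normalized eigenvector of the current curve.

We have $\Theta\tilde g=k^n\tilde g$, and the first row of $C$ is zero. So along the $n$-th flow
\[
\frac{\psi_s}{\psi}=(Q\tilde g)_1=k^n-\sum_{r\ge1}k^{-3r}(\Theta^{(r)}\tilde g)_1=k^n-\frac{\tilde Z_{13}}k+O(k^{-2}).
\]
By \eqref{Z} and \eqref{flow}, $\tilde Z_{13}=X_s/3$. Integration gives
\[
e^{-\theta}\psi=1-\frac{X-X_0}{3k}+O(k^{-2}).
\]
Lemma \ref{key} now yields $X=X_0+3\partial_{t_1}\log\tau$ for small $\mathbf t$. Appending a short piece of the first flow, we also get $U=3\partial_{t_1}^2\log\tau$. The result depends only on $\mathbf t$, so the flows commute.

To pass to large times, note that $\Pi_\xi=[L,\Pi]$. So the entries of $\Pi$ and $g$ are bounded in $\mathcal A$ on each circle $|k|=\mathrm{const}>R_0$. Cauchy's formula on two circles of different radii gives $\|\Omega_{ij}\|_{\mathcal A}\le CR_1^{i+j}$. Hence $\xi\mapsto\Omega$ is Lipschitz, respectively $C^r$, with values in the trace class. The determinant is entire on the trace class and bounded on its bounded sets \cite{Si}. It follows that $\mathbf t\mapsto\tau(\cdot,\mathbf t)$ is entire with values in $\mathcal A$.

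Let $\mathcal D$ be the connected component of the origin in the open set where $\tau(\xi,\mathbf t)\neq0$ for all $\xi$. On $\mathcal D$ the formulas for $X$ and $U$ define a holomorphic map into $\mathcal C$. The equations \eqref{flow} and the constraint $\int U\,dX=0$ extend to all of $\mathcal D$ by the identity theorem. This proves our main result.

\begin{theorem}\label{main}
Let $(X_0,U_0)\in\mathcal C_0$. In particular, it may be the graph of any $u_0\in M$, or of any Lipschitz periodic function of zero mean. The determinant \eqref{tau} is an entire $\mathcal A$-valued function of any finite set of times, and it satisfies \eqref{growth} uniformly in $\xi$. The flows of the hierarchy commute, and their joint solution on $\mathcal D$ is
\begin{equation}\label{sol}
X=X_0+3\,\partial_{t_1}\log\tau,\qquad U=3\,\partial_{t_1}^2\log\tau .
\end{equation}
For every $\xi$, both functions are meromorphic in all the complex times.
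\end{theorem}

\begin{remark}
For equation \eqref{OV} alone, put $\theta=tk$ and integrate \eqref{dK} from $0$ to $t$. The expansion of the determinant in exterior powers then gives the everywhere convergent series
\begin{gather*}
\tau=\sum_{N\ge0}\frac{(-1)^N}{N!}\int_{[0,t]^N}\det\bigl[F(s_a,s_b)\bigr]_{a,b=1}^N\,ds,\\
F(s,s')=\sum_{i,j\ge1}\Omega_{ij}\frac{(-s)^{i-1}(s')^{j-1}}{(i-1)!\,(j-1)!}.
\end{gather*}
Each $\Omega_{ij}$ is a polynomial in iterated integrals of the initial datum.
\end{remark}

\section{Complex singularities and wave breaking}

From now on $t=t_1$, the other times are zero, and $X_0=\xi$, $U_0=u_0$. Fix $\xi$, and let $\tau$ have a zero of multiplicity $d$ at $t_0$. Then $U\sim-3d(t-t_0)^{-2}$. By \eqref{q}, the function $\psi$ of Section 3 satisfies
\begin{equation}\label{third}
\psi_{ttt}+U\psi_t=k^3\psi .
\end{equation}
By Lemma \ref{key}, for $|k|>R$ we have
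\[
\psi=e^{tk}\bigl(1+P_-e^{-tk}\Omega(I+K)^{-1}e^{tk}\bigr).
\]
The analytic Fredholm theorem shows that this is meromorphic in $t\in\mathbb C$. The three solutions $\psi(t,\omega^jk)$ have independent initial data $g(\omega^jk)$. So all solutions of \eqref{third} are meromorphic.

Some nonzero solution therefore has an integer order $\mu\neq0$ at $t_0$. The leading term of \eqref{third} gives $(\mu-1)(\mu-2)=3d$. Then $3$ does not divide $\mu$. Replacing $\mu$ by $3-\mu$ if necessary, we may write $\mu=3j+1$, and we find $d=j(3j-1)$.

By \eqref{growth}, $|\tau|\le\exp(C(1+|t|)^2)$. Jensen's formula then bounds the number of zeros. If there are none, $\log\tau$ is a polynomial of degree at most two, and $U$ is constant.

Finally, suppose that $u_0$ is holomorphic in a horizontal strip. The matrix $T$, taken along the segments $[\xi,\xi+2\pi]$, is holomorphic in $\xi$, and $R_0$ is locally uniform. So $\tau$ is holomorphic in $\xi$ as well. These facts give the Painlev\'e property in the following global form.

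\begin{proposition}\label{poles}
For every Lipschitz periodic datum of zero mean, each characteristic $X(\xi,\cdot)$ is meromorphic on $\mathbb C$, of order at most two. It has at most $C(1+r)^2$ poles in $|t|\le r$. The poles are simple, with residues $3j(3j-1)$, $j\in\mathbb Z\setminus\{0\}$. In particular, all zeros of $\tau(\xi,\cdot)$ have even multiplicity. A characteristic without poles is a uniform motion.

If $u_0$ is holomorphic in a horizontal strip $\Sigma$, then $X$ is meromorphic on $\Sigma\times\mathbb C$. For a trigonometric polynomial, $X$ is meromorphic on $\mathbb C^2$.
\end{proposition}

\begin{remark}
The even multiplicities agree with the fact that a KP tau function of BKP type is a square \cite{DJKM}. Real analyticity of particle paths, up to the singular time, holds for many fluid models \cite{CVW}. Here the continuation covers the whole complex plane.
\end{remark}

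Now let $u_0$ be real and of class $C^1$. Let $t_\infty\in(0,\infty]$ be the first positive time at which $\tau(\xi,t)=0$ for some $\xi$. For $0\le t<t_\infty$,
\begin{equation}\label{exp}
\tau(\xi,t)=\exp\Bigl(\frac13\int_0^t\bigl(X(\xi,s)-\xi\bigr)\,ds\Bigr).
\end{equation}
In particular, $\tau$ is real on the real axis. Let $t_*\le t_\infty$ be the supremum of the times up to which $J>0$ everywhere.

Before $t_*$ we have $V=(D_x^{-1}u)\circ X$, so $|V|\le2\pi\sup|U|$. If $t_*$ is finite, Gronwall's inequality bounds $U$ and $X-\xi$ on $[0,t_*)$. Then \eqref{exp} shows that $t_*<t_\infty$. Hence $J(\xi,t_*)=0$ for some $\xi$. This zero is simple in $t$ by \eqref{Hill}. So $u_x=J_t/J$ tends to $-\infty$ there, and $J$ changes sign. We arrive at the following statement.

\begin{proposition}\label{real}
The classical solution of \eqref{OV} exists exactly on $[0,t_*)$. If $t_*<\infty$, then $t_*<t_\infty$, and \eqref{sol} continues the solution past $t_*$ as an overturned curve of the same regularity. The curve exists exactly on $[0,t_\infty)$. If $t_\infty<\infty$, some particle reaches infinity at that time.
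\end{proposition}

\section{Waves of large amplitude}

We now show that $t_\infty$ is finite for every profile of sufficiently large amplitude. Let $\phi\in M\setminus\{0\}$ and $u_0=\varepsilon^{-2}\phi$, and write $\langle\cdot\rangle$ for the mean over a period. The function $X^\varepsilon(\xi,t)=\varepsilon X(\xi,\varepsilon t)$ solves \eqref{Lag} with $\ell=2\pi\varepsilon$ and initial curve $(\varepsilon\xi,\phi)$. By \eqref{exp}, its tau function is $\tau^\varepsilon(\xi,t)=\tau(\xi,\varepsilon t)$.

Fix $\xi$ and put $a=\phi(\xi)$. On $\xi\le\eta\le\xi+2\pi$, apply the gauge transformation $e^{(\phi(\eta)-a)B/3}$, which is the identity at both ends. It turns $L$ into
\[
-\tfrac\varepsilon3\,e^{(\phi-a)B/3}Ae^{-(\phi-a)B/3}.
\]
So the matrices \eqref{adm} satisfy $k\Delta^{-1}(\mathcal M^\varepsilon-\mathcal M^0)\Delta=O(\varepsilon/k)$, uniformly in $\xi$ and $|k|\ge1$, where
\begin{align*}
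\mathcal M^0&=\bigl\langle e^{(\phi-a)B/3}Ae^{-(\phi-a)B/3}\bigr\rangle\\
&=A+\frac{m_1}{3\lambda}\diag(-2,1,1)-\frac{m_2}{6\lambda}\bigl(E_{31}+\lambda^{-1}E_{12}\bigr)-\frac{m_3}{27\lambda^2}E_{32}
\end{align*}
and $m_j=\langle(\phi-a)^j\rangle$. The matrix $\mathcal M^0$ is admissible. Hence $\tau^\varepsilon$ converges to its determinant $\tau^0$, uniformly in $\xi$ and locally uniformly in $t\in\mathbb C$.

We first compute $\tau^0$ at one particle. As a function of $a$, the moment $m_3$ is strictly decreasing. Its only real zero $a_*$ lies strictly between $\min\phi$ and $\max\phi$. Choose $\xi_*$ with $\phi(\xi_*)=a_*$, and let $v(t)$ solve
\begin{equation}\label{v}
v''=-\tfrac12\bigl(v^2+\langle\phi^2\rangle\bigr),\qquad v(0)=a_*,\quad v'(0)=0 .
\end{equation}
The matrix
\[
\mathcal M(t)=\frac1{3\lambda}\begin{pmatrix}2v&v''/\lambda&3-v'/\lambda\\ 3\lambda+v'&-v&0\\ v''&3\lambda&-v\end{pmatrix}
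\]
is admissible, and $\mathcal M(0)$ equals $\mathcal M^0$ at $\xi_*$. Since $v'''=-vv'$, direct multiplication gives $\mathcal M_t=[q[v],\mathcal M]$.

As in Section 3, solve $G_t=q[v]G$ with $G(0)=I$ and put $\psi=(Gg)_1$. Then $\chi=\psi_t/\psi$ is the second component of the normalized eigenvector of $\mathcal M(t)$, so $\chi=k+O(1)$. It satisfies $\chi^3+3\chi\chi_t+\chi_{tt}+v\chi=k^3$, which forces $\chi=k-v/(3k)+O(k^{-2})$. Lemma \ref{key} gives
\[
3\,\partial_t^2\log\tau^0(\xi_*,t)=v(t).
\]

Next we treat the other particles. On a small interval $|t|\le\delta$, the functions $U^\varepsilon$ converge uniformly to $U^0=3\partial_t^2\log\tau^0$. By \eqref{Hill}, $J^\varepsilon$ and $J^\varepsilon_t$ converge uniformly too. The limits solve
\begin{equation}\label{Gour}
J_{tt}=-UJ,\quad J|_{t=0}=0,\quad J_t|_{t=0}=\phi',\qquad U=v(t)+\int_{\xi_*}^\xi J_t\,d\eta .
\end{equation}
This problem has at most one bounded continuous solution on a period. Indeed, for the difference of two solutions, the first equation bounds $\sup_t|\delta J_t|$ by $C\sup_t|\delta U|$ at each $\xi$. Gronwall's inequality in $\xi$ then applies to the last equation.

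Let $\wp$, $\zeta$, $\sigma$ be the Weierstrass functions determined by
\begin{equation}\label{wp}
\wp'^{\,2}=\tfrac1{432}\bigl\langle(\phi+12\wp)^3\bigr\rangle=4\wp^3+\tfrac1{12}\langle\phi^2\rangle\wp+\tfrac1{432}\langle\phi^3\rangle .
\end{equation}
The cubic has simple roots, and its only real root is $-a_*/12$. If $\varpi$ is the real half-period, $\wp$ decreases from $+\infty$ to $-a_*/12$ on $(0,\varpi]$. Moreover, $v=-12\wp(t+\varpi)$ solves \eqref{v}.

Put $f=\wp(t)+\phi(\xi)/12$ and $X^*=6\,\partial_t\log(\sigma^2f)$. Then
\[
J^*=-\frac{\phi'\wp'}{2f^2},\qquad U^*=-12\wp+6\,\partial_t^2\log f .
\]
The identity $\wp'''=12\wp\wp'$ gives $J^*_{tt}=-U^*J^*$. The expansion $\sigma^2f=1+\phi t^2/12+O(t^4)$ gives the initial conditions in \eqref{Gour}. The standard identity
\[
\partial_t^2\log\bigl(\wp(t)-\wp(\varpi)\bigr)=2\wp(t)-2\wp(t+\varpi)
\]
gives $U^*(\xi_*,t)=v(t)$. So $U^0=U^*$ by uniqueness. Both $\tau^0$ and $\sigma^4f^2$ are entire and equal $1+O(t^2)$. Therefore
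\begin{equation}\label{tau0}
\tau^0(\xi,t)=\sigma(t)^4\bigl(\wp(t)+\tfrac1{12}\phi(\xi)\bigr)^2 .
\end{equation}

The first positive zero of \eqref{tau0} over all $\xi$ is the point $t_1^\phi\in(0,\varpi)$ where $\wp=-\frac1{12}\min\phi$. By uniform convergence, $\liminf t_\infty/\varepsilon\ge t_1^\phi$.

At a minimum point of $\phi$ this zero is exactly double. By Hurwitz's theorem, for small $\varepsilon$ the function $\tau^\varepsilon$ has two zeros near $t_1^\phi$, counted with multiplicity. By Proposition \ref{poles} they form a single double zero. That zero is real, because $\tau^\varepsilon$ is real on the real axis. Hence $t_\infty/\varepsilon\to t_1^\phi$. Evaluating $t_1^\phi$ from \eqref{wp} with $a=-12\wp$, we obtain the following result.

\begin{theorem}\label{large}
Let $\phi\in M\setminus\{0\}$ and $u_0=\varepsilon^{-2}\phi$. As $\varepsilon\to0$,
\[
\varepsilon X(\xi,\varepsilon t)\longrightarrow12\,\zeta(t)+\frac{72\,\wp'(t)}{12\wp(t)+\phi(\xi)},
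\]
uniformly on compact sets of $(\xi,t)$ that avoid the zeros of \eqref{tau0}. For all small $\varepsilon$ the time $t_\infty$ is finite, and
\[
\lim_{\varepsilon\to0}\frac{t_\infty}\varepsilon=\sqrt3\int_{-\infty}^{\min\phi}\frac{da}{\sqrt{\langle(\phi-a)^3\rangle}} .
\]
\end{theorem}

\begin{remark}
The limiting motion of a particle depends only on its initial velocity and on the two moments $\langle\phi^2\rangle$ and $\langle\phi^3\rangle$. The theorem also shows that the poles in Proposition \ref{poles} can lie on the real axis, even for $u_0=\varepsilon^{-2}\cos x$.
\end{remark}

\section{Conclusion}

The Lax representation and the polynomial conservation laws of the Ostrovsky--Vakhnenko equation lead to an explicit solution of the periodic Cauchy problem for every datum. One entire determinant integrates the whole hierarchy, describes the complex singularities of the characteristics, and continues the wave through breaking. This continuation is the multivalued one, to which the loop solitons belong, and not the entropy solution. We have not determined all data with $t_\infty<\infty$. In particular, we do not know whether every wave that breaks eventually reaches infinity.

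\end{document}
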